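\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\la}{\lambda}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\ot}{\otimes}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\tP}{\mathtt{P}}
\newcommand{\tQ}{\mathtt{Q}}

\begin{document}
\title[Burge correspondence and orthosymplectic crystals]
{A short proof of the crystal embedding theorem for quantum
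orthosymplectic superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the description, due to Jang, Kwon and Uruno, of the
embedding of the crystal of a $q$-oscillator module into that of a parabolic
Verma module over a quantum orthosymplectic superalgebra. The hard step is that
a super-analogue of Burge correspondence is an isomorphism of crystals. Without
odd letters, Littlewood's identity provides an isomorphism of type $A$ crystals,
and deleting the smallest letter shows that it can only be Burge's map. Odd
letters are removed by a partial standardization, which also carries the other
steps of the embedding from Lie algebras to Lie superalgebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Oscillator modules and parabolic Verma modules}
Let $\g$ be one of the orthosymplectic Lie superalgebras $\mf{b}_{m|n}$,
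$\mf{c}_{m|n}$, $\mf{d}_{m|n}$ with $m\ge 2$. Two families of highest weight
modules over its quantized enveloping algebra have crystal bases: the
$q$-oscillator modules $V(\la,\ell)$ \cite{K15,K16}, and the parabolic Verma
modules $P(\la)$ induced from polynomial representations of $\mf{gl}_{m|n}$
\cite{JKU24}. Jang, Kwon and Uruno \cite{JKU25} relate both to a crystal base of
the negative half. Their main result describes the embedding of
$\B(V(\la,\ell))$ into $\B(P(\la))$ as a composite
\begin{equation}\label{eq:main}
\bT^\g(\la,\ell)\longrightarrow \bV^\g\times SST(\la)
\longrightarrow \bM^\g\times SST(\la).
\end{equation}
Here $\bT^\g(\la,\ell)$ is the spinor model of $\B(V(\la,\ell))$, $\bV^\g$ is a
set of tableaux, and $\bM^\g$ is the set of exponents of PBW type monomials for
the nilradical. The first map is the separation algorithm of \cite{K18,JK21}.
The second inverts the RSK correspondence on symmetric matrices for
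$\mf{b}_{m|n}$ and $\mf{c}_{m|n}$, and a super-analogue $\kappa$ of Burge
correspondence \cite{B} for $\mf{d}_{m|n}$. In this paper we give a simpler proof
of this result, for all three types and all $(\la,\ell)$
(Theorem \ref{thm:main}).

\subsection{Burge correspondence}
The difficulty in \eqref{eq:main} is to show that $\kappa$ is an isomorphism of
crystals (Theorem \ref{thm:Burge}). This was done for $n=0$ in
\cite[Theorem 4.6]{JK19}, and in general in \cite[Section 7]{JKU25}, which builds
on that proof. There the Burge tableau is reassembled from a skew RSK pair by two
gluing algorithms, and signatures are followed through them case by case.

We do not follow any operator $\tf_i$ with $i\neq 0$ through the insertion,
except on an alphabet of two letters. When $n=0$, the two sides are regular
crystals of type $A$ with the same character, so that some isomorphism between
them exists. By induction on the rank it agrees with $\kappa$ away from the
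smallest letter, and the positions of that letter are forced because all columns
have even height. The operator $\tf_0$ is handled by counting the $2$'s which
enter each column. When $n>0$, we replace each odd letter by a block of even
letters. Then the $i$-strings are cut out by the connected components for a Levi
subalgebra of type $A$, and these are preserved by the case $n=0$. This argument
treats $i<m$, $i=m$ and $i>m$ together.

\subsection{Earlier works}
Standardization is a classical device; see \cite{K09} for related ideas on
crystals of $\mf{gl}_{m|n}$. A crystal isomorphism is identified with the RSK
correspondence of type $A$ by a uniqueness argument in \cite{BGW}. The count in
Section \ref{subsec:f0} is a form of the local rule for column insertion in
growth diagrams (cf.~\cite{vL}). For perfect matchings, the transpose of Burge's
map and its behavior under dual equivalence are studied in \cite{MZ}. Lemma
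\ref{lem:regular} is noted in \cite[Section 3.2]{JK19}, and the computation in
Lemma \ref{lem:two} appears in \cite[Remark 7.11]{JKU25}; we prove both.

The proof of Theorem \ref{thm:Burge} starts from the explicit descriptions of the
two crystals and uses only standard facts of type $A$. In particular, it does not
assume the case $n=0$. For the other steps of \eqref{eq:main} we quote the super
RSK correspondence \cite{K07} and the theorems for Lie algebras in
\cite{K18,JK21}. We need only the statements of the latter, whereas \cite{JKU25}
adapts their proofs. The results of \cite{JKU25} on crystal lattices are neither
used nor reproved.

\subsection{Organization}
Section \ref{sec:prel} fixes notations, and Section \ref{sec:split} introduces
the splitting of odd letters. In Section \ref{sec:embedding} we state Theorem
\ref{thm:Burge} and derive \eqref{eq:main}. Theorem \ref{thm:Burge} is proved in
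Section \ref{sec:proof}.

\section{Preliminary}\label{sec:prel}

\subsection{Notations}
Let $m\ge 2$ and $n\ge 1$. Our conventions agree with those of \cite{JKU25}.
\begin{itemize}
\item $\A$: an alphabet, that is, a finite linearly ordered set of even and odd
letters, the even ones coming first. The successor of $i$ is written $i+1$. We
call $\A$ \emph{even} if it has no odd letter.
\item $\I=\{1<\dots<m+n\}$: the alphabet whose even letters are $1,\dots,m$.
\item $SST(\eta)$: the set of semistandard tableaux of a skew shape $\eta$. Rows
and columns weakly increase, no even letter is repeated in a column, and no odd
letter is repeated in a row.
\item $\delta^\pi$: the \emph{rotated shape} obtained by turning a partition
$\delta$ through $180^\circ$. Its columns are numbered from the right.
\item $w(T)$: the word of a tableau or a sequence of columns $T$, where the
columns are read from right to left, each from top to bottom.
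\item $T_{\ge k}$: the tableau $T$ with the entries less than $k$ deleted.
\item $T\leftarrow a$: the column insertion. The letter $a$ enters the first
column and replaces the lowest entry which is $\le a$ (if $a$ is even) or $<a$
(if $a$ is odd). That entry enters the next column, and so on. A letter which
finds nothing to replace is put on top of its column.
\item $T\leftarrow u$: the insertion of the letters of a word $u$, starting from
the last.
\item $\tP(u)=(\emptyset\leftarrow u)$, and $\tQ(u)$: the sequence of shapes met
in computing it.
\end{itemize}
It is clear from the rule that
\begin{equation}\label{eq:restrict}
(T\leftarrow a)_{\ge k}=(T_{\ge k}\leftarrow a)\qquad (a\ge k).
\end{equation}

\subsection{Crystals of words and tableaux}
For $i,i+1\in\A$, the operator $\tf_i$ on words ignores all other letters and
changes one $i$ to $i+1$, chosen as follows \cite{BKK}.
\begin{itemize}
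\item If both letters are even, cancel factors $i\,(i+1)$ repeatedly and take the
leftmost surviving $i$.
\item If both are odd, cancel factors $(i+1)\,i$ repeatedly and take the
rightmost surviving $i$.
\item If $i$ is even and $i+1$ is odd, take the leftmost letter provided it is
$i$.
\end{itemize}
The result is $\zero$ if there is no such $i$. In every crystal, $\te_i$ is the
partial inverse of $\tf_i$. The tensor product of words is concatenation, and a
tableau is identified with its word. The weight is the content; we suppress the
shift by $\ell\Lambda_0$ in \eqref{eq:main}.

Let $J\subset\A$ be an interval. A \emph{$J$-component} is a connected component
for the operators with $i,i+1\in J$. For $J=\{i,i+1\}$ it is an $i$-string. We
write $x\sim_J y$ if $x$ and $y$ lie in the same $J$-component, and
$x\equiv_J y$ if an isomorphism of their $J$-components, preserving the content
in $J$, sends $x$ to $y$. We use the following standard facts.
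\begin{itemize}
\item[(F1)] We have $u\ot T\equiv_\A(T\leftarrow u)$. Two words with letters in
$J$ lie in the same $J$-component if and only if they have the same $\tQ$
\cite{BKK,KK}.
\item[(F2)] Let $\A$ be even. Then $SST(\delta^\pi)$ is the irreducible crystal
of highest weight $\delta$, so equivalent tableaux of rotated shapes are equal.
Disjoint unions of such crystals are called \emph{regular}. They are closed under
tensor product and determined by their characters. A finite crystal is regular
if, for each pair of colors, it is the crystal of an integrable module over the
corresponding subalgebra of rank two \cite[Proposition 2.4.4]{KMN}.
\item[(F3)] Let $\A$ be even. If $a$ and then $b\ge a$ are inserted into a
tableau of rotated shape, then the second insertion ends in a later column than
the first \cite[Appendix A.2]{F}.
\end{itemize}

A $\g$-crystal has one more pair of operators $\te_0,\tf_0$. By an
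\emph{embedding} we mean an injective weight-preserving map which commutes with
every $\te_i$, and with $\tf_i$ for $i\neq 0$. It then commutes with $\tf_0$ on
the elements not killed by $\tf_0$, and it is an isomorphism if it is bijective.

\section{Splitting of odd letters}\label{sec:split}

\subsection{Words and tableaux}
Let $\I^\circ$ be the even alphabet obtained from $\I$ by replacing each odd
letter $a$ with a \emph{block} $a_1<\dots<a_N$. We always take $N$ large, in
particular larger than the number of letters in the objects at hand. An interval
$J\subset\I$ gives an interval $J^\circ\subset\I^\circ$.

The \emph{splitting} $u^\circ$ of a word $u$ over $\I$ is obtained by replacing
the occurrences of each odd letter $a$ by $a_1,a_2,\dots$ from left to right.
Tableaux, and sequences of them, are split through their words. The reverse
substitution $a_t\mapsto a$ is called \emph{merging}.

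An element $b$ of a crystal over $\I^\circ$ is called \emph{split} if its weight
has the form $(1,\dots,1,0,\dots,0)$ on each block, and $\te_tb=\zero$ whenever
$t$ and $t+1$ lie in the same block.

\begin{lem}\label{lem:words}\mbox{}
\begin{enumerate}
\item The split words are exactly the words $u^\circ$. A filling $T$ of a skew
shape is semistandard if and only if $T^\circ$ is.
\item Splitting commutes with jeu de taquin slides, and with the insertion
$T\leftarrow a$ if the pair is split as the word $a\,w(T)$. In particular,
$\tP(u^\circ)=\tP(u)^\circ$ and $\tQ(u^\circ)=\tQ(u)$.
\item We have $u\sim_J v$ if and only if $u^\circ\sim_{J^\circ}v^\circ$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $t$ and $t+1$ occur once each in a word, then $\te_t$ kills it exactly
when $t$ comes first. In $T^\circ$, equal odd letters of a column receive
increasing labels, those of a row receive decreasing labels, and no other
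comparison changes.

(2) This is the usual compatibility with standardization. Both algorithms break a
tie between odd letters by treating the one read first as smaller, where a letter
being inserted is read just before the column it enters. Neither changes the
order in which equal odd letters are read.

(3) By (F1), $u\sim_Jv$ means that the letters outside $J$ agree position by
position and that the subwords in $J$ have the same $\tQ$. The same holds for
$J^\circ$, so (2) applies.
\end{proof}

\subsection{Transfer of embeddings}
Let $X$ and $X^\circ$ be crystals over $\I$ and $\I^\circ$, with $0$-operators.
We call a map $x\mapsto x^\circ$ \emph{admissible} if
\begin{itemize}
\item[(A1)] it is injective, its image is the set of split elements of $X^\circ$,
and the weight of $x^\circ$ merges to that of $x$;
\item[(A2)] for $J=\{i,i+1\}$, we have $x\sim_Jy$ if and only if
$x^\circ\sim_{J^\circ}y^\circ$;
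\item[(A3)] it commutes with $\te_0$.
\end{itemize}

\begin{lem}\label{lem:transfer}
Suppose that $X$ and $Y$ have admissible splittings, and that $\Phi:X\to Y$ and
$\Phi^\circ:X^\circ\to Y^\circ$ satisfy $\Phi(x)^\circ=\Phi^\circ(x^\circ)$. If
$\Phi^\circ$ is an embedding (resp.\ an isomorphism) for all large $N$, then so
is $\Phi$.
\end{lem}
\begin{proof}
By (A1) and (A3), $\Phi$ is injective, preserves weights and commutes with
$\te_0$. An element $b$ is split if and only if $\Phi^\circ(b)$ is, so $\Phi$ is
surjective if $\Phi^\circ$ is. Let $J=\{i,i+1\}$. By (A1) and (A2), the
$i$-string of $x$ corresponds to the set of split elements in the
$J^\circ$-component of $x^\circ$. Since $\Phi^\circ$ maps $J^\circ$-components
onto $J^\circ$-components, $\Phi$ maps $i$-strings onto $i$-strings. The members
of a string have distinct weights, so $\Phi$ commutes with $\te_i$ and $\tf_i$.
\end{proof}

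\section{Combinatorial description of the crystal embedding}\label{sec:embedding}

\subsection{Crystal $\bV^\g$}
Let $\bV^\g$ be the union of $SST(\delta^\pi)$ over all $\delta$ for
$\mf{b}_{m|n}$, over $\delta$ with even rows for $\mf{c}_{m|n}$, and over
$\delta$ with even columns for $\mf{d}_{m|n}$. We write $\bV(\A)$ for the last
set over an alphabet $\A$.

For $T\in\bV(\A)$ and $k\ge1$, give the $k$-th column the sign $+$ if it contains
neither $1$ nor $2$ (it may be empty), the sign $-$ if it contains both, and no
sign otherwise. List the signs by increasing $k$ and cancel factors $+\,-$
repeatedly. Then $\tf_0$ puts a vertical domino with entries $1,2$ on the column
of the first surviving $+$ \cite[Section 5.2]{K13}. In the other two types,
$\tf_0$ adds one or two $1$'s by a similar rule \cite[Remark 4.1]{K18}. These
rules see only the shape and the positions of $1$ and $2$. So by Lemma
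\ref{lem:words}, the splitting of $\bV^\g$ is admissible.

\subsection{The case of $\mf{d}_{m|n}$}
Let $\bM(\A)$ be the set of symmetric matrices $\bc=(c_{ij})_{i,j\in\A}$ over
$\mathbb{Z}_{\ge0}$ such that $c_{ii}=0$ for each even letter $i$, and
$c_{ij}\le1$ for letters of different parities. We view $\bc$ as a graph on $\A$
with $c_{ij}$ edges between $i$ and $j$. Its weight is the degree sequence, a loop
counting twice. We have $\bM^{\mf{d}_{m|n}}=\bM(\I)$.

Let us recall the crystal structure from
\cite[Section 4.2 and Remark 4.14]{JKU24} (see \cite[Section 3.1]{JK19} for
$n=0$). The operator $\tf_0$ increases $c_{12}$ by one. For an interval $J$, let
$\bc_J\in\bM(J)$ be the induced subgraph. For $k\notin J$, let $u_k$ be the word
containing $c_{kj}$ copies of each $j\in J$, in weakly decreasing order if $k$ is
an even letter and in weakly increasing order otherwise. Put
\begin{equation}\label{eq:D}
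D_J(\bc)=\Big(\bigotimes_{k<J}u_k\Big)\ot\bc_J\ot\Big(\bigotimes_{k>J}u_k\Big),
\end{equation}
with $k$ increasing from left to right. For $J=\{i,i+1\}$, the operator $\tf_i$
fixes $c_{kl}$ for $k,l\notin J$ and acts on $D_J(\bc)$ by the tensor product
rule. Its action on $\bc_J=(c_{ii},c_{i,i+1},c_{i+1,i+1})=(a,b,d)$ is
\begin{equation}\label{eq:triangle}
\tf_i(a,b,d)=
\begin{cases}
(a-1,b+1,d)&\text{if $a\ge1$ and $b$ is even},\\
(a,b-1,d+1)&\text{if $b$ is odd and $i+1$ is an odd letter},\\
\zero&\text{otherwise}.
\end{cases}
\end{equation}
By associativity of the tensor product, for \emph{any} interval $J$ the operators
with $i,i+1\in J$ act through $D_J(\bc)$.

The \emph{biword} of $\bc$ is the list $(i_1,j_1),\dots,(i_s,j_s)$ of its edges
with $i_k\le j_k$ and $i_1\le\dots\le i_s$. For a fixed first letter, the second
letters weakly decrease if it is even and weakly increase if it is odd. Start
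from the empty tableau, and for $k=s,\dots,1$ insert $j_k$ and then put $i_k$ on
top of the column where the insertion ends. Let $\kappa(\bc)$ be the resulting
sequence of columns.

\begin{thm}[{\cite[Theorem 6.6]{JKU25}}]\label{thm:Burge}
The map $\kappa$ is an isomorphism of $\mf{d}_{m|n}$-crystals from $\bM(\I)$ to
$\bV(\I)$.
\end{thm}

We prove this in Section \ref{sec:proof}, including the fact that
$\kappa(\bc)\in\bV(\I)$. Put $\kappa^{\mf{d}_{m|n}}=\kappa$.

\subsection{The cases of $\mf{b}_{m|n}$ and $\mf{c}_{m|n}$}
Here $\bM^\g$ consists of the symmetric matrices $\bmm=(m_{ij})$ over
$\mathbb{Z}_{\ge0}$ with $m_{ij}\le1$ for letters of different parities. For
$\mf{c}_{m|n}$, the diagonal entries are moreover even, and zero at odd letters.
Let $w(\bmm)=u_1\cdots u_{m+n}$, where $u_k$ is formed as above from the whole
$k$-th row, and put $\kappa^\g(\bmm)=\tP(w(\bmm))$.

In these terms the crystal structure of \cite{JKU24} reads as follows (see
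\cite[Section 6.4]{JKU25}). The operator $\tf_0$ increases $m_{11}$ by $1$ for
$\mf{b}_{m|n}$ and by $2$ for $\mf{c}_{m|n}$. For $i\ne0$ we have
$\tf_i=\mathtt{f}_i\mathtt{f}_i^*$, where $\mathtt{f}_i$ acts on a matrix through
its word and $\mathtt{f}_i^*$ is its conjugate by transposition. By
\cite[Theorem 3.11]{K07}, the map $\bmm\mapsto(\tP(w(\bmm)),\tP(w(\bmm^t)))$ on
all, not necessarily symmetric, matrices is injective, and $\mathtt{f}_i$ and
$\mathtt{f}_i^*$ act on its first and second components. Hence $\kappa^\g$ is
injective and commutes with $\te_i,\tf_i$ for $i\neq0$. Over an even alphabet it
is an isomorphism onto $\bV^\g$, including the $0$-operators
\cite[Section 4.3]{K18}.

\begin{prop}\label{prop:BC}
For $\g=\mf{b}_{m|n},\mf{c}_{m|n}$, the map $\kappa^\g:\bM^\g\to\bV^\g$ is an
isomorphism of $\g$-crystals.
\end{prop}
\begin{proof}
A symmetric matrix over $\I^\circ$ is split exactly when its word is. This means
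that the first few rows of each block contain a single $1$ each, in strictly
increasing columns, and the other rows of the block vanish. Taking block sums is a
bijection from these matrices to the matrices $\bmm$ over $\I$, since
monotonicity leaves no choice in placing the $1$'s. Let $\bmm\mapsto\bmm^\circ$ be
its inverse. For an odd letter $a$, the entry $m_{aa}$ becomes $m_{aa}$ diagonal
$1$'s, so the condition for $\mf{c}_{m|n}$ is respected. Thus (A1) and (A3) hold.
We have $w(\bmm^\circ)=w(\bmm)^\circ$, and so
$\kappa^\g(\bmm^\circ)=\kappa^\g(\bmm)^\circ$ by Lemma \ref{lem:words}. In
particular $\kappa^\g(\bmm)\in\bV^\g$, and (A2) is inherited from $\bV^\g$
through $\kappa^\g$. Now apply Lemma \ref{lem:transfer}.
\end{proof}

\subsection{Separation and the embedding}
Let $\la$ be a partition with $\la_{m+1}\le n$, and let $\ell$ be a positive
integer which is at least $2\la_1$, $\la_1$, $\la_1+\la_2$ for
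$\g=\mf{b}_{m|n},\mf{c}_{m|n},\mf{d}_{m|n}$, respectively. We have
$\B(P(\la))=\bM^\g\times SST(\la)$, where the $0$-operators act on the first
factor and the others act by the tensor product rule \cite{JKU24}. We make
$\bV^\g\times SST(\la)$ a crystal in the same way.

The spinor model $\bT^\g(\la,\ell)$ is a connected crystal isomorphic to
$\B(V(\la,\ell))$ \cite{K15,K16}. The separation algorithm
(\cite[Section 5.1]{K18}, \cite[Section 4]{JK21}) turns its element $\bT$ into a
pair $(\overline{\bT}{}^{\mathtt{body}},\overline{\bT}{}^{\mathtt{tail}})$. We
need only two features of these definitions.
\begin{itemize}
\item[(i)] An element $\bT$ is a sequence of columns. The operators with $i\neq0$
act on its word. The $0$-operators add or remove letters $1,2$ on top of columns
which are determined by the positions of these letters.
\item[(ii)] Membership in $\bT^\g(\la,\ell)$ and separation are given by
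procedures which are the same for all alphabets. They use the heights of columns,
jeu de taquin slides on adjacent columns, and tests of whether an entry may
stand, in a semistandard row, to the left of an entry from a column further
right.
\end{itemize}
Over a sufficiently large even alphabet, separation is an embedding of
$\bT^\g(\la,\ell)$ into $\bV^\g\times SST(\la)$ by \cite[Theorem 5.7]{K18} and
\cite[Theorem 4.12]{JK21}.

\begin{thm}[{\cite[Section 6]{JKU25}}]\label{thm:main}
For $\g=\mf{b}_{m|n},\mf{c}_{m|n},\mf{d}_{m|n}$, the map
\[
\bT\longmapsto\Big((\kappa^\g)^{-1}\big(\overline{\bT}{}^{\mathtt{body}}\big),\
\overline{\bT}{}^{\mathtt{tail}}\Big)
\]
is the unique embedding of $\B(V(\la,\ell))$ into $\B(P(\la))$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:words}, every step in (ii) commutes with splitting. So $\bT$
belongs to the spinor model over $\I$ if and only if $\bT^\circ$ belongs to the
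one over $\I^\circ$, and separation commutes with splitting. In particular, it
takes values in $\bV^\g\times SST(\la)$. The splittings of its source and target
are admissible by (i) and Lemma \ref{lem:words}, so it is an embedding by Lemma
\ref{lem:transfer}. Now apply Theorem \ref{thm:Burge} and Proposition
\ref{prop:BC}. The embedding is unique since $\B(V(\la,\ell))$ is connected and
the highest weight occurs only once in $\B(P(\la))$.
\end{proof}

\section{Proof of Theorem \ref{thm:Burge}}\label{sec:proof}

In Sections \ref{subsec:even} and \ref{subsec:f0}, $\A=\{1<\dots<p\}$ is an even
alphabet.

\subsection{Burge correspondence for even alphabets}\label{subsec:even}
The next lemma holds because $\bM(\A)$ is the crystal of an integrable
$U_q(\mf{gl}_p)$-module. We check it directly, so that only \eqref{eq:D} is used.

\begin{lem}\label{lem:regular}
The $\mf{gl}_p$-crystal $\bM(\A)$ is regular.
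\end{lem}
\begin{proof}
This is clear for $p\le2$. The operators preserve the number of edges, so by (F2)
it suffices to consider two colors $i<j$.

If $j=i+1$, apply \eqref{eq:D} to $J=\{i,i+1,i+2\}$. Each $u_k$ is the word of a
one-row tableau. On $\bM(J)$, $\tf_{i+1}$ moves a unit from $c_{i,i+1}$ to
$c_{i,i+2}$, and $\tf_i$ moves a unit from $c_{i,i+2}$ to $c_{i+1,i+2}$. So the
graphs with $d$ edges form the crystal $SST((d,d))$, with edges as columns. Thus
all factors are regular.

If $j>i+1$, the only entries seen by both colors are $c_{kl}$ with
$k\in\{i,i+1\}$ and $l\in\{j,j+1\}$. For either color they form two adjacent
factors of \eqref{eq:D}, and each remaining factor is a string on which the other
color acts trivially. So it suffices to consider this $2\times2$ array. Both
colors cancel $\mu=\min(c_{ij},c_{i+1,j+1})$ pairs in it, and preserve $\mu$.
Subtract $\mu$ from these two entries, and let $d$ be the total of what remains.
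The remaining array is determined by its first row sum and first column sum, which
range freely over $0,\dots,d$. The operator $\tf_i$ lowers the former by one and
fixes the latter, while $\tf_j$ does the opposite. So each component is a product
of two strings, as required.
\end{proof}

For $\bc\in\bM(\A)$ and $J=\{2,\dots,p\}$, we have $D_J(\bc)=u\ot\bc_J$ with
$u=u_1$. Put $S=\kappa(\bc_J)$.

\begin{prop}\label{prop:even}
The map $\kappa$ is an isomorphism of $\mf{gl}_p$-crystals from $\bM(\A)$ to
$\bV(\A)$. Moreover, $\kappa(\bc)$ is obtained from $S\leftarrow u$ by putting a
$1$ on each column of odd height.
\end{prop}
\begin{proof}
We use induction on $p$, the case $p=1$ being trivial. Thus $S\in\bV(J)$. By
(F3), the insertions in $S\leftarrow u$ end in columns $k_1<k_2<\cdots$, and these
are the columns of odd height in $S\leftarrow u$. Each insertion passes the
earlier of these columns by replacing an entry $\ge2$, so a $1$ put on them is
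never touched. This proves the second assertion.

By Littlewood's identity \cite[I.5, Example 5]{M},
\[
\prod_{i<j}(1-x_ix_j)^{-1}=\sum_{\delta\text{ with even columns}}s_\delta(x),
\]
the regular crystals $\bM(\A)$ and $\bV(\A)$ have the same character. So there is
an isomorphism $\phi:\bM(\A)\to\bV(\A)$. By the induction hypothesis and (F1),
\[
\phi(\bc)_{\ge2}\ \equiv_J\ \phi(\bc)\ \equiv_J\ \bc\ \equiv_J\ u\ot\bc_J\
\equiv_J\ u\ot S\ \equiv_J\ (S\leftarrow u).
\]
Hence $\phi(\bc)_{\ge2}=(S\leftarrow u)$ by (F2). Each column of $\phi(\bc)$ has
even height and contains at most one $1$. Therefore $\phi(\bc)=\kappa(\bc)$.
\end{proof}

\subsection{The operator $\tf_0$}\label{subsec:f0}

\begin{prop}\label{prop:f0}
For $p\ge2$ and $\bc\in\bM(\A)$, we have $\kappa(\tf_0\bc)=\tf_0\kappa(\bc)$.
\end{prop}
\begin{proof}
Write $u=v\,2^{q}$, where $q=c_{12}$ and the letters of $v$ are at least $3$. By
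\eqref{eq:restrict}, $\kappa(\bc)_{\ge3}=(S_{\ge3}\leftarrow v)$. Let $X$ be the
set of columns of $S$ containing a $2$, and let $Y$ be the set of columns in which
the insertions of $S_{\ge3}\leftarrow v$ end. None of these depends on $q$. The
$k$-th column of $\kappa(\bc)_{\ge3}$ has odd height if and only if $k$ lies in
exactly one of $X$ and $Y$.

Let $q_k$ be the number of $2$'s entering the $k$-th column in the computation of
$S\leftarrow u$, so that $q_1=q$. An entering $2$ stays if the column has no $2$,
and otherwise a $2$ goes on to the next column. The insertion of a letter of $v$
follows its route in $S_{\ge3}\leftarrow v$ up to a column $k\in Y$, where it
expels the $2$ if there is one. By (F3) these columns are reached in increasing
order, so no $2$ enters the $k$-th column afterwards. Hence this column finally
contains a $2$ if and only if $k\notin Y$ and either $k\in X$ or $q_k>0$. As the
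$1$'s are determined by parity, we obtain the following table.
\[
\begin{array}{l|c|c|c}
\text{column $k$}&\text{entries $\le2$ in $\kappa(\bc)$}&\text{sign}&q_{k+1}\\
\hline
k\in X\setminus Y&2&\text{none}&q_k\\
k\in Y\setminus X&1&\text{none}&q_k\\
k\in X\cap Y&\text{none}&+&q_k+1\\
k\notin X\cup Y,\ q_k>0&1,2&-&q_k-1\\
k\notin X\cup Y,\ q_k=0&\text{none}&+&0
\end{array}
\]
Let $h$ be the first column of the last kind. For $k<h$, the columns
$k,\dots,h-1$ carry $q_k\ge0$ more $-$'s than $+$'s, so every $+$ before $h$ is
canceled. For $k>h$, the columns $h+1,\dots,k$ carry at least as many $+$'s as
$-$'s, since $q_{h+1}=0\le q_{k+1}$. So the first surviving $+$ is at $h$.

Replacing $q$ by $q+1$ increases $q_1,\dots,q_h$ by one and fixes the other
$q_k$. By the table, its only effect on $\kappa(\bc)$ is to add a domino on the
$h$-th column.
\end{proof}

This proves Theorem \ref{thm:Burge} for even alphabets, in particular for
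$\I^\circ$.

\subsection{Splitting of biwords}
Let $\bc\in\bM(\I)$ have the biword $(i_1,j_1),\dots,(i_s,j_s)$, and split the
word $i_1j_1\cdots i_sj_s$. The resulting pairs are again correctly ordered, since
an even letter is joined at most once to each odd letter. So they form the biword
of an element $\bc^\circ\in\bM(\I^\circ)$.

\begin{ex}
Let $m=n=2$, and let $\bc$ have the biword $(1,3),(3,4),(3,4),(4,4)$. The biword
of $\bc^\circ$ is $(1,3_1),(3_2,4_1),(3_3,4_2),(4_3,4_4)$. The two columns of
$\kappa(\bc)$ are $134444$ and $33$, while those of $\kappa(\bc^\circ)$ are
$1\,3_14_14_24_34_4$ and $3_23_3$.
\end{ex}

Suppose that the weight of $\bb\in\bM(\I^\circ)$ has the form
$(1,\dots,1,0,\dots,0)$ on each block. Call a vertex $t$ of a block \emph{used} if
it has degree one, and let $t^*$ be its neighbor. Consider the condition:
\begin{itemize}
\item[($*$)] The used vertices of each block form three consecutive groups: those
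with $t^*$ before the block, then pairs $\{t,t+1\}$ joined by an edge, then those
with $t^*$ after the block. On the first and third groups, $t^*$ strictly
increases.
\end{itemize}

\begin{lem}\label{lem:split}
The elements $\bc^\circ$, the elements satisfying $(*)$, and the split elements of
$\bM(\I^\circ)$ coincide. The map $\bc\mapsto\bc^\circ$ satisfies {\rm(A1)} and
{\rm(A3)}.
\end{lem}
\begin{proof}
In the biword of $\bc$, an odd letter $a$ occurs first in the pairs $(k,a)$ with
$k<a$, then in the loops, and then in the pairs $(a,l)$ with $l>a$, where $k$ and
$l$ weakly increase. So $\bc^\circ$ satisfies $(*)$. Conversely, if $\bb$
satisfies $(*)$, then it merges to an element $\bc\in\bM(\I)$ by strictness, and
$\bb=\bc^\circ$ since $(*)$ leaves no choice in lifting the edges.

For used vertices $t,t+1$ of a block, \eqref{eq:D} shows that
\begin{equation}\label{eq:descent}
\te_t\bb=\zero\quad\Longleftrightarrow\quad t^*=t+1\ \text{ or }\ t^*<(t+1)^*.
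\end{equation}
So $(*)$ implies that $\bb$ is split. Conversely, let $\bb$ be split. If
$t^*>t+1$, then \eqref{eq:descent} gives $t^*<(t+1)^*<(t+2)^*<\cdots$ up to the
last used vertex of the block. None of these neighbors is $t$, so $t^*$ lies after
the block. If $(t+1)^*$ lies before the block, then $t^*<(t+1)^*$. These two
observations give $(*)$. Finally, merging recovers $\bc$ from $\bc^\circ$, and the
edges $(1,2)$ play no role in splitting.
\end{proof}

\begin{lem}\label{lem:commute}
We have $\kappa(\bc)^\circ=\kappa(\bc^\circ)$, and $\kappa$ is a
weight-preserving bijection from $\bM(\I)$ to $\bV(\I)$.
\end{lem}
\begin{proof}
We use induction on $s$. Deleting the first pair of the biword commutes with
splitting, up to a shift of labels within blocks. If $j_1$ is odd, its label is
smaller than those of its occurrences in the later pairs. So by the induction
hypothesis and Lemma \ref{lem:words}(2), the last insertions in $\kappa(\bc)$ and
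$\kappa(\bc^\circ)$ follow the same route, and $\kappa(\bc^\circ)$ merges to
$\kappa(\bc)$. By Proposition \ref{prop:even}, $\kappa$ is a bijection between the
split elements of $\bM(\I^\circ)$ and those of $\bV(\I^\circ)$. Both assertions
now follow from Lemmas \ref{lem:words}(1) and \ref{lem:split}.
\end{proof}

\subsection{Completion of the proof}
It remains to check (A2). Fix $J=\{i,i+1\}\subset\I$.

\begin{lem}\label{lem:two}
The bijection $\kappa:\bM(J)\to\bV(J)$ commutes with $\tf_i$, and hence with
$\te_i$.
\end{lem}
\begin{proof}
If both letters are even, then $\tf_i$ is zero on both sides. Otherwise let
$\bc=(a,b,d)$, and let $\epsilon\in\{0,1\}$ be the parity of $b$. Each loop adds
its two letters to the first column. Each pair $(i,i+1)$ adds one $i+1$ to it, and
alternately puts an $i$ on its top, or sends this $i$ to the second column, where
another $i$ is added. So the columns of $\kappa(\bc)$ are
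\[
i^{\,2a+\epsilon}\,(i+1)^{b+2d}\qquad\text{and}\qquad i^{\,b-\epsilon}.
\]
The second column is empty if $i=m$, and is canceled if $i>m$. Thus $\tf_i$
changes the lowest $i$ of the first column, and gives $\zero$ if there is none.
This agrees with \eqref{eq:triangle}.
\end{proof}

\begin{lem}\label{lem:strings}
We have $\bc\sim_J\bb$ if and only if $\bc^\circ\sim_{J^\circ}\bb^\circ$, for
$\bc,\bb\in\bM(\I)$.
\end{lem}
\begin{proof}
Let $K$ be $J$ or $J^\circ$, and let $x$ lie in $\bM(\I)$ or $\bM(\I^\circ)$,
respectively. Let $W_K(x)$ be the word obtained from $D_K(x)$ by replacing $x_K$
with $w(\kappa(x_K))$. Let the \emph{frame} of $x$ consist of the entries $x_{kl}$
with $k,l\notin K$, the lengths of the words $u_k$, and the shape of
$\kappa(x_K)$. The frame and $W_K(x)$ determine $x$. By Lemma \ref{lem:two} and
Proposition \ref{prop:even}, the operators of $K$ preserve the frame and commute
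with $W_K$. Hence $x\sim_Ky$ if and only if $x$ and $y$ have the same frame and
$W_K(x)\sim_KW_K(y)$.

By $(*)$, the graph $(\bc^\circ)_{J^\circ}$ is $(\bc_J)^\circ$ up to a shift of
labels within blocks. So by Lemma \ref{lem:commute}, its tableau is
$\kappa(\bc_J)^\circ$ up to the same shift. Also by $(*)$, the frame of $\bc$
determines how many edges join each vertex outside $J^\circ$ to $J^\circ$, and how
these vertices are joined to each other. Thus the frames of $\bc$ and $\bc^\circ$
determine each other.

By Lemma \ref{lem:words}(3), it now suffices to show that
$W_{J^\circ}(\bc^\circ)=W_J(\bc)^\circ$. The left side merges to $W_J(\bc)$,
because for an odd letter $k\notin J$ the neighbors of $k_1,k_2,\dots$ in
$J^\circ$ increase. Moreover, the labels of each block in $J^\circ$ occur in it in
increasing order. Indeed, by $(*)$ the smallest labels are those with a neighbor
before $J^\circ$, the largest are those with a neighbor after $J^\circ$, and both
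kinds are read in the order of their neighbors. The others occur in the middle
factor, in increasing order by the previous paragraph.
\end{proof}

By Lemmas \ref{lem:split} and \ref{lem:strings}, the splitting of $\bM(\I)$ is
admissible. It commutes with $\kappa$ by Lemma \ref{lem:commute}, and $\kappa$ is
an isomorphism over $\I^\circ$ by Propositions \ref{prop:even} and \ref{prop:f0}.
Theorem \ref{thm:Burge} follows from Lemma \ref{lem:transfer}. \qed

\end{document}
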